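\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title[Smooth and broken rays at a periodic point]{The Patterns of Smooth and Broken Rays at a Periodic Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z_0$ be a repelling or parabolic periodic point of a polynomial of degree $D$, and let $K$ be its component in the filled Julia set. We determine all patterns of smooth, left broken and right broken periodic rays that can land at $z_0$, whether or not $K$ is a point. The number of smooth rays is at least the number of components of $K\sm\{z_0\}$. At a fixed point this bound is attained in every quasiconformal conjugacy class; in period $4$ it need not be. A repelling periodic point receives no smooth ray if and only if its rotation number is rational and unstable under perturbation. At most $2D-2$ cycles are of this kind, and this is sharp in every degree.
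\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the classical landing theorem, a periodic external ray lands at each repelling or parabolic periodic point of a polynomial with connected Julia set \cite[\S 18]{M1}. When the Julia set is disconnected, a field line of the Green's function descending from $\infty$ may hit an escaping precritical point. It is then continued by always turning left or by always turning right, which gives a \emph{left} or a \emph{right broken ray}. The rays that meet no such point are \emph{smooth}. Levin and Przytycki \cite{LP} extended the landing theorem to these generalized rays. The rays landing at a repelling or parabolic periodic point have a rotation number. If it is rational, they are periodic and finite in number. Otherwise there are uncountably many of them, and all but countably many are smooth.

Throughout, $P$ is a polynomial of degree $D\geq2$ with filled Julia set $K_P$, the point $z_0$ is periodic and repelling or parabolic, and $K$ is the component of $K_P$ containing $z_0$. We write $N(P,z_0)$ for the number of smooth rays landing at $z_0$, and $\nu$ for the number of components of $K\sm\{z_0\}$. Petersen and Zakeri \cite{PZ2} proved that $N(P,z_0)\geq1$ if $K\neq\{z_0\}$. We will replace this sufficient condition by a classification.

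Label each ray by $\sS$, $\sL$ or $\sR$ according as it is smooth, left broken or right broken. Finitely many rays landing at $z_0$, read counterclockwise, spell a cyclic word. If $K\neq\{z_0\}$, there are $\nu$ accesses to $z_0$ from the disk $\widehat{\CC}\sm K$, and the rays in each access spell an ordinary word. Call a word \emph{admissible} if it is a concatenation of one or more blocks of the form
$$
\sL^i\,\sS\,\sR^j\qquad(i,j\geq0).
$$

\begin{thmx}[Landing patterns]\label{A}
\mbox{}
\begin{enumerate}
\item[(i)] If $K\neq\{z_0\}$, the word of every access to $z_0$ is admissible. In particular, $N(P,z_0)\geq\nu$.
\item[(ii)] If $K=\{z_0\}$ and the rotation number is rational, the cyclic word at $z_0$ is represented by an admissible word, a power of $\sL$, or a power of $\sR$.
\end{enumerate}
There are no other restrictions:
\begin{enumerate}
\item[(iii)] Let $\tilde P$ be a polynomial of degree $d\geq2$ with connected Julia set. Take a repelling or parabolic orbit of $\tilde P$, and assign admissible words $W_1,\dots,W_c$ to the cycles of rays landing on it. Then some polynomial of degree $d+\sum(|W_i|-1)$ has an invariant component, near which it is hybrid equivalent to $\tilde P$, such that the accesses in the $i$-th cycle have the word $W_i$.
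\item[(iv)] Let $W$ be admissible or a positive power of $\sL$ or $\sR$, and let $p/q$ be in lowest terms. Then some polynomial of degree $|W|+1$ has a fixed point $z_0$ with $K=\{z_0\}$, rotation number $p/q$ and cyclic word $W^q$.
\end{enumerate}
\end{thmx}

The next result says exactly when there is no smooth ray. Only repelling points are concerned, since the component of a parabolic point is never a singleton.

\begin{thmx}[Points without smooth rays]\label{B}
For a repelling periodic point $z_0$ the following are equivalent:
\begin{enumerate}
\item[(a)] No smooth ray lands at $z_0$.
\item[(b)] The rays landing at $z_0$ are all left broken or all right broken.
\item[(c)] The rotation number of $z_0$ is rational, and it can be changed by arbitrarily small perturbations of $P$ among polynomials of degree $D$.
\end{enumerate}
If $P$ has $E$ distinct escaping critical points, at most $2E\leq2D-2$ cycles have these properties. The value $2D-2$ is attained for every $D\geq2$.
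\end{thmx}

For instance, a real repelling periodic point of a real polynomial always receives a smooth ray, because complex conjugation interchanges left and right.

Unlike $N(P,z_0)$, the number $\nu$ is a conjugacy invariant. One can therefore ask whether the bound $N\geq\nu$ is optimal within each conjugacy class. Let $N_{\min}(P,z_0)$ be the minimum of $N(\psi\circ P\circ\psi^{-1},\psi(z_0))$ over the quasiconformal homeomorphisms $\psi$ of $\CC$ that conjugate $P$ to a polynomial.

\begin{thmx}[Optimality in a conjugacy class]\label{C}
If $K=\{z_0\}$, or if $z_0$ is a fixed point, then $N_{\min}(P,z_0)=\nu$. On the other hand, there is a polynomial with a repelling point of period $4$ for which $\nu=2$ and $N_{\min}\geq3$.
\end{thmx}

Thus the theorem of \cite{PZ2} has a converse in every period: \emph{$K\neq\{z_0\}$ if and only if a smooth ray lands at the corresponding point of every polynomial quasiconformally conjugate to $P$.}

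The closest earlier results are those of Petersen and Zakeri. Theorem \ref{A}(i) is not stated in \cite{PZ2}, but it can be extracted from the argument there, since the chain of rays they construct stays in one access. We give a different proof which also covers point components. Theorem \ref{A}(iii) extends their construction \cite[Theorem D]{PZ1} of an access containing $D-d+1$ fixed rays in a given hybrid class.

Our main tool is a piecewise affine return map on an equipotential. Monotone circle maps of this kind, and the invariant sets of angles they describe, are familiar from \cite{GM,LP,PZ1}; see also \cite{BOT}. The point here is that the type of a periodic ray can be read from the way the graph of the return map meets the diagonal. We move the graph by a variant of Branner--Hubbard wringing \cite{BH}. This is akin to using rays of varying slope, as in \cite{L,LP}.

\section{Preliminaries}\label{sec:prelim}

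Polynomials are normalized to be monic when angles are used, and $\TT=\RR/\ZZ$.

\subsection{Rays}

Let $G$ be the Green's function of $P$, so $G\circ P=DG$. The value $G(z)$ is the \emph{potential} of $z$. The critical points of $G$ in $\CC\sm K_P$ are called \emph{singularities}. They are the escaping critical points of $P$ and their iterated preimages, and only finitely many lie above any positive potential.

Let $R^-_\theta$ and $R^+_\theta$ be the rays at angle $\theta$ that turn left and right, respectively, at each singularity on the way down. They are the limits of smooth rays whose angles tend to $\theta$ from below and from above. We parametrize rays by potential, and we let both symbols denote the same ray when it is smooth. The following facts can be found in \cite[\S 2]{PZ2}.

\begin{enumerate}
\item[(R1)] $P(R^\pm_\theta(s))=R^\pm_{D\theta}(Ds)$. Smooth rays map to smooth rays, and only countably many rays are broken.
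\item[(R2)] Each non-singular point $z\notin K_P$ lies on exactly one ray of the form $R^-_\theta$ and exactly one of the form $R^+_{\theta'}$. We call them $R^-[z]$ and $R^+[z]$.
\item[(R3)] If $R^-_\theta\neq R^+_\theta$, these two rays accumulate on different components of $K_P$.
\item[(R4)] Periodic rays land, and periodic rays with different angles are disjoint.
\end{enumerate}

By (R1), all rays in a cycle carry the same letter.

\begin{theorem}[{\cite[Theorem 1]{LP}}]\label{LP}
Let $z_0$ be a repelling or parabolic point of period $k$. The angles of the rays landing at $z_0$ form a non-empty set on which multiplication by $D^k$ has a rotation number $\rho$. If $\rho=p/q$ in lowest terms, this set is finite and its elements have period $kq$. If $\rho$ is irrational, it is a Cantor set and $K=\{z_0\}$.
\end{theorem}

\subsection{Periodic components and accesses}\label{acc}

Choose an iterate $f=P^{\circ k}$ with $f(K)=K$, and put $\Delta=D^k$. Let $V_s$ be the component of $\{G<s\}$ containing $K$ and let $\Gamma_s=\bd V_s$. The $V_s$ are nested Jordan domains whose intersection is $K$.

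Call $s>0$ \emph{regular} if none of the numbers $D^js$, $j\in\ZZ$, is the potential of a singularity. The other potentials form a discrete subset of $]0,+\infty[$. Call a regular $s$ \emph{good} if all critical points of $f$ in $V_{s/\Delta}$ belong to $K$. Every small regular $s$ is good.

Fix a good $s$ and let $d$ be the degree of $f:V_{s/\Delta}\to V_s$. The preimage of $V_\sigma$ under this map is $V_{\sigma/\Delta}$ for all $\sigma\leq s$, so $K$ is the set of points whose $f$-orbits stay in $V_{s/\Delta}$. If $d=1$, then $K$ is a point by the Schwarz lemma. If $d\geq2$, there is a quasiconformal conjugacy $\varphi$ near $K$ from $f$ to a polynomial $\tilde P$ of degree $d$ with connected Julia set \cite{DH}. We fix any such $\varphi$. For $z\notin K$ near $K$, let $\Theta(z)\in\TT$ be the external angle of $\varphi(z)$. Then $\Theta\circ f=d\,\Theta$.

By Lindel\"of's theorem, if a curve in $\CC\sm K$ lands at $z\in K$, then $\Theta$ has a limit $\tau$ along it, and the ray of $\tilde P$ at angle $\tau$ lands at $\varphi(z)$. We say that the curve is \emph{in the access $\tau$}. The accesses to $z_0$ are thus labeled by the rays of $\tilde P$ landing at $\varphi(z_0)$. These rays are periodic and their number is $\nu$. See \cite[\S 6.1]{Mc} for these classical facts.

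\subsection{The return map}\label{ret}

We orient equipotentials counterclockwise and measure them by the \emph{flux length} $\frac1{2\pi}\|\nabla G\|\,|dz|$. Flux length is preserved by sliding along field lines, and $P$ multiplies it by $D$.

Let $\sigma<\sigma'$ be regular. With finitely many exceptions, the field line ascending from a point of $\Gamma_\sigma$ reaches $\Gamma_{\sigma'}$ without meeting a singularity. The resulting map is injective, locally isometric, and preserves cyclic order. Its inverse extends to a continuous monotone map $\Gamma_{\sigma'}\to\Gamma_\sigma$ of degree one which is constant on the remaining arcs. We call this map the \emph{descent}. A composition of descents is a descent.

Let $\pi:\Gamma_s\to\Gamma_{s/\Delta}$ be the descent, and identify $\Gamma_s$ with $\TT$ by normalized flux length. Then
$$
\bar g=f\circ\pi:\TT\to\TT
$$
is a continuous piecewise affine map of degree $d$ with slopes $\Delta$ and $0$. Its maximal intervals of constancy are called \emph{plateaus}.

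As $x'$ tends to $x\in\Gamma_s$ from below, the field line descending from $x'$ converges to the path from $x$ that always turns left, that is, to a piece of $R^-[x]$. From above we obtain $R^+[x]$. Hence:

\begin{enumerate}
\item[$(*)$] The slope of $\bar g$ on the $\pm$ side of $x$ is positive if and only if $R^\pm[x]$ meets $\Gamma_{s/\Delta}$. In that case they meet at $\pi(x)$, and $f(R^\pm[x])=R^\pm[\bar g(x)]$.
\end{enumerate}

We need a particular lift of $\bar g$. In the universal cover of $\CC\sm K$, the curve $\Gamma_s$ lifts to a copy of $\RR$ on which the generating deck transformation $T$ acts by $x\mapsto x+1$. Lifting field lines gives a lift $\hat\pi$ of $\pi$. If $d\geq2$, choose a real-valued lift $\hat\Theta$ of $\Theta$, so $\hat\Theta\circ T=\hat\Theta+1$. Let $\hat f$ be the lift of $f:\ov{V_{s/\Delta}}\sm K\to\ov{V_s}\sm K$ for which $\hat\Theta\circ\hat f=d\,\hat\Theta$ near $K$. If $d=1$, let $\hat f$ be any lift. We call
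$$
g=\hat f\circ\hat\pi:\RR\to\RR
$$
the \emph{return map} of $f$ around $K$. It satisfies $g(x+1)=g(x)+d$.

For $q\geq1$ and $n\in\ZZ$ set
$$
u_{q,n}(x)=g^{\circ q}(x)-x-n.
$$
This function is piecewise affine with slopes $\Delta^q-1$ and $-1$. Its zeros are therefore isolated, and they come in four types:
$$
\begin{array}{l|cccc}
\text{type of zero} & \text{rise} & \text{peak} & \text{valley} & \text{fall}\\ \hline
\text{signs just before and after} & (-,+) & (-,-) & (+,+) & (+,-)\\
\text{letter} & \sS & \sL & \sR & \text{none}
\end{array}
$$
A fixed point of $\bar g^{\circ q}$ lifts to a zero of some $u_{q,n}$, whose type does not depend on the lift.

\begin{lemma}\label{dict}
The map $R\mapsto R(s)$ is a bijection from the rays that are fixed by $f^{\circ q}$ and land on $K$ to the fixed points of $\bar g^{\circ q}$ that are not falls. It preserves letters and cyclic order. If $d\geq2$, then among these rays the ones in the access $n/(d^q-1)$ correspond, in order, to the zeros of $u_{q,n}$ that are not falls.
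\end{lemma}

\begin{proof}
Suppose $\bar g^{\circ q}$ fixes $x$ and has positive slope on the $\pm$ side of $x$. Then $\bar g$ has positive slope on that side of every point in the orbit of $x$. By $(*)$, the ray $R^\pm[x]$ is fixed by $f^{\circ q}$ and all its images under $f$ enter $V_{s/\Delta}$. The orbit of its landing point stays in $V_{s/\Delta}$, so this point is in $K$. Conversely, suppose $R=R^\pm_\theta$ is fixed by $f^{\circ q}$ and lands on $K$. All its images under $f$ meet both $\Gamma_s$ and $\Gamma_{s/\Delta}$. By $(*)$, the map $\bar g^{\circ q}$ fixes $R(s)$ and has positive slope on its $\pm$ side.

A smooth ray thus gives a rise. At a rise $x$, both $R^-[x]$ and $R^+[x]$ are periodic and land on $K$. They have the same angle by (R4), so they are a single smooth ray by (R3). At a peak only $R^-[x]$ qualifies, so it is broken. Likewise a valley gives one right broken ray, and a fall gives no ray. Cyclic order is preserved because the rays are disjoint.

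Finally let $d\geq2$, let $u_{q,n}(x)=0$, and let $\hat R$ be the lift through $x$ of the corresponding ray. Then $\hat f^{\circ q}$ maps the tail of $\hat R$ into $T^{\circ n}(\hat R)$. So the limit $\tau$ of $\hat\Theta$ along $\hat R$ satisfies $d^q\tau=\tau+n$. Each ray in the access $\tau$ has exactly one lift along which $\hat\Theta$ tends to the real number $\tau$. These lifts are disjoint, so their order in the access is the order in which they cross $\RR$.
\end{proof}

If $d=1$, the function $u_{q,n}$ has period $1$, and monotonicity of $g^{\circ q}$ gives
\begin{equation}\label{osc}
\max u_{q,n}-\min u_{q,n}<1 .
\end{equation}
In this case, for each $q$, at most one of the functions $u_{q,n}$ has zeros.

\subsection{Twisting}

\begin{lemma}\label{twist}
There is a continuous family $\{\psi_t\}_{t\in\RR}$ of quasiconformal homeomorphisms of $\CC$, with $\psi_0=\mathrm{id}$ and $\bar\bd\psi_t=0$ a.e.\ on $K_P$, such that $P_t=\psi_t\circ P\circ\psi_t^{-1}$ is a monic polynomial and the following holds. The return map $g_t$ of $P_t^{\circ k}$ around $\psi_t(K)$ depends continuously on $t$, with $g_0=g$ and
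$$
g_{t'}\geq g_t+(t'-t)\qquad\text{for }t'\geq t.
$$
If $k=1$, then $g_t=g+t$. Here accesses are labeled by means of $\varphi\circ\psi_t^{-1}$.
\end{lemma}

\begin{proof}
Let $|\Gamma_s|$ be the flux length of $\Gamma_s$. Choose $s'\in\,]s,Ds[$ so that all potentials in $[s,s']$ are regular. Let $h$ be the continuous function on $]0,+\infty[$ which satisfies $h(D\sigma)=Dh(\sigma)$, increases affinely by $|\Gamma_s|$ on $[s,s']$, and is constant on $[s',Ds]$.

Near a non-singular escaping point take a holomorphic coordinate $G+2\pi i\vartheta$, and replace it by
$$
G+2\pi i\big(\vartheta+t\,h(G)\big).
$$
The Beltrami coefficient of this coordinate does not depend on the choice of $\vartheta$, and it vanishes near the singularities. Since $h'(D\sigma)=h'(\sigma)$, it is $P$-invariant and has norm less than $1$. Extend it by zero on $K_P$. The measurable Riemann mapping theorem gives $\psi_t$, which we normalize continuously so that $P_t$ is monic.

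The function $G\circ\psi_t^{-1}$ is positive and harmonic in the basin of infinity of $P_t$, vanishes on its boundary, and has the same flux as $G$. So it is the Green's function of $P_t$. Use $\psi_t$ to identify the two dynamical planes. The equipotentials, their flux lengths, the singularities, $\hat\Theta$ and $\hat f$ are then unchanged, while the field lines become the curves $\vartheta+t\,h(G)=\text{const}$.

Let $\hat\pi_j$ be the lifted descent of $P$ from the potential $s/D^{j-1}$ to $s/D^j$. The corresponding descent of $P_t$ is $\hat\pi_j$ followed by the translation $r_{j,t}$ through the flux length $t|\Gamma_s|/D^j$. Hence
$$
g_t=\hat f\circ r_{k,t}\circ\hat\pi_k\circ\dots\circ r_{1,t}\circ\hat\pi_1 .
$$
All factors are continuous and non-decreasing, and $\hat f\circ r_{k,t}=\hat f+t$ in the normalized coordinate on $\Gamma_s$. The lemma follows.
\end{proof}

\subsection{Polynomials with a prescribed return map}

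The next lemma combines the usual pinching construction for critical portraits (compare \cite{Ki}) with a quasiconformal surgery that inserts a hybrid class (compare \cite[\S 7]{PZ1}).

\begin{lemma}\label{surg}
Let $J_1,\dots,J_r\subset\TT$, $r\geq1$, be disjoint closed arcs whose lengths are positive integer multiples of $1/D$, and put $d=D(1-\sum|J_i|)$. If $d\geq2$, let $\tilde P$ be a polynomial of degree $d$ with connected Julia set. There is a monic polynomial $P$ of degree $D$ with the following properties.
\begin{enumerate}
\item[(i)] The highest potential of a singularity is $1$, and $\{G<1\}$ has components $H_0,\dots,H_r$. The rays with angles in the interior of $J_i$ enter $H_i$, and those with angles outside $\bigcup J_i$ enter $H_0$.
\item[(ii)] The map $P:H_i\to\{G<D\}$ has degree $D|J_i|$ for $i\geq1$ and degree $d$ for $i=0$. If $d\geq2$, then $P|_{H_0}$ is hybrid equivalent to $\tilde P$.
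\end{enumerate}
\end{lemma}

\begin{proof}
Regard the $J_i$ as arcs of the circle $|\zeta|=\e$, and collapse to a point the chord joining the ends of each $J_i$. The quotient of $\CC$ is a topological plane in which the disk $|\zeta|<\e$ has split into Jordan domains $H_0,\dots,H_r$. Here $\bd H_i$ comes from $J_i$ for $i\geq1$, and $\bd H_0$ from the rest of the circle.

The map $\zeta\mapsto\zeta^D$ on $|\zeta|\geq\e$ passes to the quotient. On $\bd H_i$ it is a covering of the circle $|\zeta|=\e^D$, of the degree stated in (ii). Extend it over each $H_i$ by coning. We obtain a branched covering of $\CC$ of degree $D$, with a simple critical point at each collapsed chord. Pulling back the complex structure and uniformizing, we obtain a polynomial $Q$ and a conformal isomorphism
$$
\Psi:\{|\zeta|>\e\}\to\Omega:=\CC\sm\textstyle\bigcup\ov{H_i}
\qquad\text{with}\qquad Q(\Psi(\zeta))=\zeta^D .
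$$

For $\sigma>1$ let $Y_\sigma$ be the Jordan domain bounded by $\Psi(\{|\zeta|=\e^\sigma\})$. Fix $1<a<b<D$ and put $A=\ov{Y_b}\sm Y_a\subset\Omega$. Choose a diffeomorphism $\phi$ of $\CC$ which maps $|\zeta|<\e^a$ conformally onto $Y_a$ and equals $\Psi$ on $|\zeta|\geq\e^b$. The map $F=\phi\circ Q$ is quasiregular and is holomorphic outside $F^{-1}(A)$. Moreover $F(\Psi(\zeta))=\Psi(\zeta^D)$.

If $d\geq2$, we modify $F$ in the Jordan domain $Z=H_0\cap F^{-1}(Y_b)$. We may assume that $0\in Z$. Put $\tilde P_\ve(z)=\ve\tilde P(z/\ve)$. For small $\ve>0$ the filled Julia set of $\tilde P_\ve$, which contains its critical values, lies in $Y_a$. Then $U=\tilde P_\ve^{-1}(Y_a)$ is a Jordan domain within distance $O(\ve^{1-1/d})$ of $0$, so we can arrange $\ov U\subset Z$. Redefine $F$ to be $\tilde P_\ve$ on $U$, and on $\ov Z\sm U$ to be a smooth covering of $A$ of degree $d$ with the given boundary values. The new $F$ is still quasiregular and holomorphic outside $F^{-1}(A)$. An orbit that stays in $H_0\subset Y_a$ must stay in $U$, so these orbits form the filled Julia set of $\tilde P_\ve$.

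The set $\Omega$ is forward invariant, contains $A$, and is disjoint from $F^{-1}(A)$. Hence each orbit visits $F^{-1}(A)$ at most once. Pull back the standard conformal structure from $\Omega$ by the iterates of $F$, and keep the standard structure at points that never reach $\Omega$. The result is invariant and has bounded dilatation. Straighten it by a quasiconformal map $\chi$, normalized so that $\chi\circ\Psi$ is tangent to the identity at $\infty$. Then $P=\chi\circ F\circ\chi^{-1}$ is a monic polynomial whose inverse B\"ottcher coordinate is $\chi\circ\Psi$. It has the required properties, with the domains $\chi(H_i)$.
\end{proof}

Let $1\leq d<D$. By a \emph{model of type $(D,d)$} we mean a continuous piecewise affine map $g:\RR\to\RR$ with slopes $D$ and $0$, such that $g(x+1)=g(x)+d$ and the length of each plateau is an integer multiple of $1/D$.

\begin{proposition}\label{model}
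Every model $g$ of type $(D,d)$ is the return map of a polynomial $P$ of degree $D$ around an invariant component $K$. If $d\geq2$, we can prescribe $\tilde P$ and take $\varphi$ to be a hybrid conjugacy. Moreover, $P$ can be chosen so that every polynomial quasiconformally conjugate to $P$ has a return map of the form $g+t$, $t\in\RR$, around the corresponding component.
\end{proposition}

\begin{proof}
Apply Lemma \ref{surg} to the plateaus $J_i$ of $g$ modulo $1$. The set $K$ of points whose orbits stay in $H_0$ is connected and invariant. The component of $K_P$ containing it is invariant and lies in $H_0$, so it equals $K$.

Any regular $s\in\,]1,D[$ is good, and the external angle is a flux coordinate on $\Gamma_s$. The set $H_0\cap\{G\geq s/D\}$ is an unbranched cover of the annulus $\{s\leq G<D\}$, so every field line entering $H_0$ reaches $\Gamma_{s/D}$. The field lines entering the other $H_i$ do not. Thus the plateaus of the return map are exactly the $J_i$, and the return map differs from $g$ by a constant. Lemma \ref{twist} with $k=1$ removes this constant.

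It suffices to prove the last assertion for the polynomial $P$ before this twist. Let $\psi$ conjugate it to a monic polynomial $P'$ with Green's function $G'$. For an escaping point $z$, the closure of $\bigcup_nP^{-n}(P^{\circ n}(z))$ is the level set $\{G=G(z)\}$. So $\psi$ maps level sets of $G$ to level sets of $G'$. It maps $\{G>1\}$ onto $\{G'>s'\}$, where $s'$ is the highest potential of a critical point of $P'$.

In B\"ottcher coordinates, the restriction of $\psi$ to $\{G=\sigma\}$, $\sigma>1$, preserves orientation and permutes the cosets of $D^{-n}\ZZ/\ZZ$ for every $n$. It therefore commutes with all rotations by $D^{-n}$, so it is a rotation by some angle $c(\sigma)$. Let $c$ be an accumulation point of $c(\sigma)$ as $\sigma\downarrow1$. Both inverse B\"ottcher coordinates extend continuously to their boundary circles. Hence $\psi$ sends the point of $\{G=1\}$ at angle $\theta$ to the point of $\{G'=s'\}$ at angle $\theta+c$. The argument of the previous paragraph now applies to $P'$ and $\psi(H_0)$. At a regular potential in $]s',Ds'[$ it gives a return map with plateaus $J_i+c$. After shifting the origin by $c$, this map has the form $g+t$.
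\end{proof}

\section{The Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{A}(i) and (ii)}\label{nec}

Let $k$ be the period of $z_0$ and $f=P^{\circ k}$. By Theorem \ref{LP} we can choose $q$ so that $f^{\circ q}$ fixes all rays landing at $z_0$ and, if $K\neq\{z_0\}$, all accesses to $z_0$.

Read the zeros of a function $u=u_{q,n}$ in increasing order. When $u$ is negative, the next zero is a peak, after which $u$ is still negative, or a rise. When $u$ is positive, the next zero is a valley, after which $u$ is still positive, or a fall. So if $u$ is negative at the start of an interval and positive at its end, the zeros in this interval spell an admissible word. Its blocks are separated by the falls.

Suppose $K\neq\{z_0\}$ and consider the access $n/(d^q-1)$ to $z_0$. Since $u(x+1)=u(x)+d^q-1$ and $d\geq2$, we have $u(x)\to\pm\infty$ as $x\to\pm\infty$. By Lemma \ref{dict} the word of the access is admissible.

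Suppose $K=\{z_0\}$. By Lemma \ref{dict} and \eqref{osc}, the cyclic word is spelled by the zeros of a single periodic function $u$ over one period. If $u\leq0$, they are all peaks. If $u\geq0$, they are all valleys. Otherwise $u$ has a fall $x$, and the zeros in $]x,x+1[$ spell an admissible word. \qed

\subsection{Proof of Theorem \ref{A}(iii) and (iv)}

Both parts use the following construction. Let $X_0X_1\cdots X_m$ be a word that does not contain $\sL\sR$. Given $q\geq1$, put
$$
\ell=\frac{D^{q-1}}{D^q-1}>\frac1D .
$$
Divide an interval $I$ of length $m\ell$ into equal parts by points $a_0<\dots<a_m$. In each $[a_{j-1},a_j]$ place one plateau of length $1/D$: at the left end if $X_{j-1}=\sL$, at the right end if $X_j=\sR$, and in the middle otherwise. The rule is unambiguous and the plateaus are disjoint.

Suppose a continuous function $u$ on $I$ vanishes at $a_0$ and has slope $-1$ on the plateaus and $D^q-1$ elsewhere. Since $D^q(\ell-1/D)=\ell$, it has the following property:

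\begin{enumerate}
\item[$(**)$] Each $a_j$ is a zero of $u$, and all other zeros are falls. For $j<m$, the function $u$ is negative just after $a_j$ if and only if $X_j=\sL$. For $j>0$, it is positive just before $a_j$ if and only if $X_j=\sR$.
\end{enumerate}

\smallskip
\emph{Part (iii).} Put $D=d+\sum(|W_i|-1)$. If $D=d$, every $W_i$ is $\sS$ and we take $P=\tilde P$. Assume $D>d$. Choose an angle $\tau_i$ in the $i$-th cycle. Let $\mu(\tau_i)=|W_i|-1$, and let $\mu=0$ elsewhere on $\TT$. In analogy with the gap measure of a rotation set \cite{Z}, define
$$
w(\tau)=\sum_{j\geq0}D^{-j-1}\mu(d^j\tau).
$$
Then $w$ is positive on a countable dense set, and
\begin{equation}\label{w}
\sum_{\tau\in\TT}w(\tau)=\sum_{j\geq0}\frac{d^j(D-d)}{D^{j+1}}=1,
\qquad Dw(\tau)-\mu(\tau)=w(d\tau).
\end{equation}
View $\mu$ and $w$ as periodic functions on $\RR$. Put $y(\tau)=\sum_{0\leq\tau'<\tau}w(\tau')$ for $\tau\geq0$, and extend $y$ by $y(\tau+1)=y(\tau)+1$. The possibly degenerate intervals $I_\tau=[y(\tau),y(\tau)+w(\tau)]$ form a partition of $\RR$.

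Let $q$ be the common period of the $\tau_i$. The interval $I_{\tau_i}$ has length $\mu(\tau_i)\ell$. Place plateaus in it, and in its integer translates, according to the word $W_i$. Let $g$ be the model of type $(D,d)$ with these plateaus and $g(0)=0$. Summing the second identity in \eqref{w} over $[0,\tau[$ and over $[0,\tau]$ shows that
$$
g(I_\tau)=I_{d\tau}\qquad\text{for all }\tau\in\RR .
$$

Fix $i$, write $W_i=X_0\cdots X_m$, and let $u=u_{q,n}$ with $n=(d^q-1)\tau_i$. The map $g^{\circ q}-n$ sends $I_\tau$ onto $I_{d^q\tau-n}$. Hence $u$ is negative to the left of $I_{\tau_i}$, positive to its right, and zero at its ends. The intervals $I_{d^j\tau_i}$ with $0<j<q$ contain no plateaus, so $(**)$ applies on $I_{\tau_i}$. As $W_i$ is admissible, $X_0\neq\sR$ and $X_m\neq\sL$. Thus every $a_j$, including $a_0$ and $a_m$, has the letter $X_j$.

Realize $g$ and $\tilde P$ by Proposition \ref{model}. By Lemma \ref{dict}, the rays fixed by $P^{\circ q}$ in the access $\tau_i$ spell $W_i$. There are no other rays in this access, since all rays landing at the same periodic point have the same period. Applying $P$ carries the word $W_i$ to the other accesses of the cycle.

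\smallskip
\emph{Part (iv).} Write $W=X_0\cdots X_{m-1}$, and put $X_m=X_0$ and $D=m+1$. The word $X_0\cdots X_m$ does not contain $\sL\sR$. Cut $\RR$ into consecutive closed intervals $I_j$, $j\in\ZZ$, such that $I_{j+q}=I_j+1$ and
$$
|I_{jp}|=\frac{mD^{j-1}}{D^q-1}\qquad(1\leq j\leq q).
$$
This is possible because these lengths add up to $1$. We have $|I_0|=m\ell$, and we place plateaus in $I_0$ and its integer translates according to $X_0\cdots X_m$. They are disjoint even when $q=1$, since $X_m=X_0$. Because $D|I_0|-m=|I_p|$, there is a model $g$ of type $(D,1)$ with these plateaus such that $g(I_j)=I_{j+p}$ for all $j$.

The function $u=u_{q,p}$ satisfies $(**)$ on $I_0$. Every $I_j$ is mapped affinely onto an integer translate of $I_0$ by an iterate of $g$, and this iterate commutes with $g^{\circ q}-p$. So $u$ has the same sequence of signs on each $I_j$. Its zeros over one period therefore spell $W^q$, and they have rotation number $p/q$. Proposition \ref{model}, Lemma \ref{dict} and Theorem \ref{LP} complete the proof. \qed

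\subsection{Proof of Theorem \ref{B}}

Clearly (b) implies (a). Assume (a). Since there are only countably many broken rays, the rotation number is a rational $p/q$. Parts (i) and (ii) of Theorem \ref{A} then give $K=\{z_0\}$ and (b).

To obtain (c), let $k$ be the period of $z_0$ and $f=P^{\circ k}$. Suppose the rays at $z_0$ are left broken. Then $\max u_{q,n}=0$ for some $n$, and $\min u_{q,n}>-1$ by \eqref{osc}. By Lemma \ref{twist}, for all small $t<0$,
$$
-1<g_t^{\circ q}(x)-x-n<0\qquad\text{for all }x\in\RR .
$$
By Lemma \ref{dict}, no ray fixed by $P_t^{\circ kq}$ lands at $\psi_t(z_0)$. The rotation number of this point is therefore not $p/q$. If the rays are right broken, the same argument works with $t>0$.

Conversely, suppose the rotation number is rational and a smooth ray lands at $z_0$. Then its whole cycle under $f$ consists of smooth rays landing at $z_0$. A smooth periodic ray landing at a repelling point remains smooth under small perturbations, and it lands at the continuation of that point \cite[Appendix B]{GM}. One cycle of angles determines the rotation number, so (c) fails. This proves the equivalence.

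Every cycle of broken rays contains a ray through an escaping critical point. By (R4), each critical point lies on rays of at most one periodic angle. So there are at most $E$ cycles of angles with broken rays, and at most $2E$ cycles of broken rays. Each cycle of points satisfying (a) is the landing set of one of them. This proves the bound.

For sharpness, put $M=D^2-1$, and for $1\leq i\leq D-1$ put
$$
c_i=\frac{i-1}{D-1},\qquad\theta_i=c_i+\frac1M,\qquad J_i=\Big[\theta_i,\theta_i+\frac1D\Big].
$$
Each $J_i$ lies strictly between two consecutive fixed angles, so these arcs are disjoint. The angles of exact period $2$ are the $c_i+j/M$ with $1\leq j\leq D$. Such an angle is the left end of $J_i$ if $j=1$, and is interior to $J_i$ otherwise. Its image $c_i+Dj/M$ belongs to $J_i$ exactly when $j=1$ or $j=D$.

Let $P$ be given by Lemma \ref{surg} for these arcs. Each of $H_0,\dots,H_{D-1}$ maps conformally onto $\{G<D\}$, so a periodic point is determined by its itinerary. The ray $R^-_{\theta_i}$ enters $H_0$, while $R^+_{\theta_i}$ enters $H_i$; in particular both are broken. The rays $R^-_{\theta_i}$ are the only rays of exact period $2$ that enter $H_0$.

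It follows that $R^-_{\theta_i}$ lands at a point of period $2$ with itinerary $H_0,H_i,H_0,\dots$. All rays landing there have exact period $2$ and enter $H_0$, so they are broken. The ray $R^+_{\theta_i}$ lands at the fixed point in $H_i$. Any ray landing there has exact period $2$, and its angle stays in $J_i$ under iteration. This angle is thus $\theta_i$ or $D\theta_i$, and the ray is broken. We have found $2D-2$ distinct repelling cycles without smooth rays. \qed

\subsection{Proof of Theorem \ref{C}}

Theorem \ref{A}(i) gives $N_{\min}\geq\nu$ in all cases.

\smallskip
\emph{Point components.} Let $K=\{z_0\}$ and let $k$ be the period of $z_0$. By Lemma \ref{twist}, the function $t\mapsto\max_x(g_t(x)-x)$ is continuous and maps $\RR$ onto $\RR$. Choose $t$ at which it vanishes. By \eqref{osc}, the fixed points of $\bar g_t$ form a non-empty set consisting of peaks. So a ray fixed by $P_t^{\circ k}$ lands at $\psi_t(z_0)$. By Theorem \ref{LP}, every ray landing there is fixed by $P_t^{\circ k}$, and hence left broken. Thus $N_{\min}=0=\nu$.

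\smallskip
\emph{Fixed points.} Let $P(z_0)=z_0$ and $K\neq\{z_0\}$. Take $f=P$, so that $g_t=g+t$. The rays of $\tilde P$ landing at the fixed point $\varphi(z_0)$ form at most $d-1$ cycles \cite{G}. Let $\tau=n/(d^q-1)$ be the angle of one of these rays, where $q$ is its period. We estimate the size of the set of $t$ for which the access $\tau$ contains more than one ray of $P_t$.

The function $(x,t)\mapsto g_t^{\circ q}(x)$ is continuous, piecewise affine and non-decreasing in $x$, and its slope in $t$ is at least $1$. So the equation
\begin{equation}\label{lam}
g_t^{\circ q}(x)=x+n
\end{equation}
defines a continuous piecewise affine function $t=\lambda(x)$. If $x<x'$ and $\lambda(x)<\lambda(x')$, subtracting the two instances of \eqref{lam} gives $x'-x\geq\lambda(x')-\lambda(x)$. Thus every slope of $\lambda$ is at most $1$. The identity $g_{t-(d-1)}(x+1)=g_t(x)+1$ gives
$$
\lambda(x+1)=\lambda(x)-(d-1).
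$$

Let $Z$ be the union of the closed intervals on which $\lambda$ is affine with non-negative slope. Since $\lambda$ decreases somewhere, $Z\cap[0,1]$ has measure less than $1$. Therefore the image $B_\tau$ of $\lambda(Z)$ in the circle $\RR/(d-1)\ZZ$ has measure less than $1$.

If $t$ lies outside $B_\tau$ modulo $d-1$, then $\lambda$ is strictly decreasing near every solution of $\lambda(x)=t$. So there is exactly one solution. This unique zero of $g_t^{\circ q}(x)-x-n$ must be a rise. By Lemma \ref{dict} and Theorem \ref{LP}, the access $\tau$ then contains exactly one ray of $P_t$, which is smooth. The same holds for the other accesses in its cycle.

Choose one $\tau$ from each cycle. There are at most $d-1$ of the sets $B_\tau$, each of measure less than $1$, so they do not cover $\RR/(d-1)\ZZ$. For $t$ outside their union, $N(P_t,\psi_t(z_0))=\nu$.

\smallskip
\emph{The example of period $4$.} Let $\tilde P$ be the quadratic polynomial at the center of the primitive period $4$ component of the Mandelbrot set whose root has the angles $3/15$ and $4/15$. It has a repelling point of period $4$ at which exactly the rays with these two angles land \cite{M2}. We will find a model $g$ of type $(D,2)$ such that, for every $t\in\RR$, one of the two functions
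\begin{equation}\label{two}
(g+t)^{\circ4}(x)-x-3,\qquad(g+t)^{\circ4}(x)-x-4
\end{equation}
has a fall. This suffices. Indeed, realize $g$ and $\tilde P$ by Proposition \ref{model}, so that $\nu=2$. For every quasiconformally conjugate polynomial, \S\ref{nec} then shows that the word of one of the two accesses has at least two blocks. Hence at least three smooth rays land at the point.

We work in the variable $y=50x$ and rescale $t$ accordingly. Let $\gamma$ be the step function with $\gamma(y+10)=\gamma(y)+20$ which takes the values
$$
0,\quad7,\quad\tfrac{23}2,\quad\tfrac{31}2
\qquad\text{on}\qquad
]0,4[,\quad]4,8[,\quad]8,9[,\quad]9,10[,
$$
respectively. Put $\gamma_t=\gamma+t$. We claim that for each $t$ there is a point $y$, whose orbit stays at distance at least $1/4$ from the jumps of $\gamma$, such that $\gamma_t^{\circ4}(y)$ equals $y+150$ or $y+200$.

Since $\gamma_{t+10}(y-10)=\gamma_t(y)-10$, we may assume that $1/4\leq t\leq41/4$. Choose $y$ from the table
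$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
t\in & [\frac14,\frac{15}4] & [\frac{15}4,\frac{17}4] & [\frac{17}4,\frac{27}4] & [\frac{27}4,\frac{29}4] & [\frac{29}4,\frac{41}4]\\ \hline
y & t+10 & t+\frac{11}2 & t+7 & t+\frac32 & t-3
\end{array}
$$
In the middle column, $\gamma_t(y)=t+20$ and $\gamma_t^{\circ2}(y)=t+47=y+40$, so $\gamma_t^{\circ4}(y)=y+200$. In the other four columns, $\gamma_t(y)=y+10$, so $\gamma_t^{\circ4}(y)=y+150$. Modulo $10$ the orbit consists of $y$ and $t$ in the first case and of $y$ alone in the others. These points are at distance at least $1/4$ from the jumps, which proves the claim.

Finally, let $D$ be large. Replace each of the twenty jumps of $\gamma$ in a period of length $50$ by a segment of slope $D$ and the same height. These segments have total width $100/D$. Change the lengths of the twenty steps by $O(1/D)$ so that they become integer multiples of $50/D$ with sum $50-100/D$. In the variable $x$ the result is a model $g$ of type $(D,2)$. In the variable $y$ it agrees with $\gamma$ at all points farther than $1/8$ from the jumps. The orbits found above are therefore orbits of $g+t$ that lie in the interiors of plateaus. Each gives a fall of one of the functions \eqref{two}. \qed

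\end{document}
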